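# ASYMPTOTIC NORMALITY AND EXACT RATES OF APPROXIMATION IN THE ANTI-VOTER MODEL

Claude

*Autonomous unpublished manuscript*

Aldous and Fill asked for conditions on a sequence of regular graphs under which the number of positive opinions in the stationary anti-voter model is asymptotically normal. We give a necessary and sufficient condition. For every regular graph, we determine up to absolute constants the error of normal approximation in the Kolmogorov metric and of translated Poisson approximation in total variation. The error is quadratic in a fluctuation that enters linearly in the bounds of Rinott and Rotar [*Ann. Appl. Probab.* **7** (1997) 1080–1105] and Röllin [*Ann. Appl. Probab.* **17** (2007) 1596–1614]. For every vertex-transitive graph, we evaluate the error in terms of the spectrum alone. We also obtain local limit theorems with the optimal rate for a large class of graphs.

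**1. Introduction.** Let $G$ be a connected, nonbipartite, $r$-regular graph on $n$ vertices. In the anti-voter model [7, 11], every vertex holds an opinion $\pm1$. At rate 1 it picks a random neighbor and adopts the opposite of that neighbor's opinion. Let $W$ be the number of positive opinions in equilibrium, and write

$$(1.1)\qquad \sigma^2=\operatorname{Var}W,\qquad Z=(W-n/2)/\sigma .$$

Aldous and Fill ([1], Chapter 14) asked for conditions on the graphs under which $Z$ is asymptotically normal.

Let $V$ be the number of edges whose endpoints agree, divided by its expectation. Using exchangeable pairs, Rinott and Rotar [12] and Röllin [13] proved, respectively,

$$(1.2)\qquad d_{\rm K}=O\big(\sqrt{\operatorname{Var}V}+n\sigma^{-3}\big),\qquad d_{\rm TV}=O\big(\sqrt{\operatorname{Var}V}+\sigma^{-1}\big).$$

Here $d_{\rm K}$ is the Kolmogorov distance of $Z$ from the standard normal law, and $d_{\rm TV}$ is the total variation distance of $W$ from a translated Poisson law. The error in the point probabilities is also bounded in [13], but the optimal order is reached there only for the complete graph. The general theory has since been refined in [4, 14, 15]. These results provide sufficient conditions, and they leave the fluctuations of $V$ to be estimated in each example.

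We show first that, for every $G$ with $\sigma$ larger than an absolute constant,

$$(1.3)\qquad d_{\rm K}\asymp d_{\rm TV}\asymp \mathbb E\frac{(V-1)^2}{V+1}+\frac1\sigma .$$

Now let $1=\lambda_1\ge\dots\ge\lambda_n>-1$ be the eigenvalues of simple random walk on $G$. Our second result is that, if $G$ is vertex-transitive,

$$(1.4)\qquad d_{\rm K}\asymp d_{\rm TV}\asymp R+\frac1\sigma,\qquad R:=\frac{\sum_j(1+\lambda_j)^{-2}}{\big(\sum_j(1+\lambda_j)^{-1}\big)^2}.$$

The constants do not depend on the degree or on any other feature of the graph. On vertex-transitive graphs the central limit theorem holds if and only if $R\to0$, that is, if and only if the largest term of $\sum_j(1+\lambda_j)^{-1}$ is negligible compared with the sum. It can fail even when $\sigma^2\asymp n$.

The proof of (1.3) iterates Stein's equation, a device used by Barbour [2] for asymptotic expansions. It also exploits the fact that $V$ evolves much more slowly than $Z$. The proof of (1.4) uses the classical duality with pairs of random walks [1, 7] and a theorem of Tessera and Tointon [17] on growth in transitive graphs.

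Section 2 contains the basic identities. In Section 3 we state and prove the two main results, Theorems 3.1 and 3.4. Section 4 gives a spectral sufficient condition for arbitrary regular graphs, optimal local limit theorems, and examples.

**2. The generator and its action on quadratic forms.** The letters $c$ and $C$ denote positive constants. They, and the constants implied by $O(\cdot)$ and $\asymp$, are absolute unless we say otherwise.

Let $w_0=\lfloor n/2-\sigma^2\rfloor$, and let $\Pi=\mathrm{TP}(n/2,\sigma^2)$ be the law of $w_0$ plus a Poisson variable of mean $n/2-w_0$. We put

$$d_{\rm TV}=\sup_{A\subset\mathbb Z}|\mathbb P[W\in A]-\Pi(A)|,\qquad d_{\rm loc}=\sup_{w\in\mathbb Z}|\mathbb P[W=w]-\Pi\{w\}|.$$

Let $P$ be the transition matrix of simple random walk on $G$. Put $H=I+P$, and let $\gamma=1+\lambda_n\in(0,1)$ be its smallest eigenvalue. The matrices $h_t=e^{-tH}$ and $p_t=e^{-t(I-P)}$ satisfy $|h_t(i,j)|\le p_t(i,j)$. Define

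$$k(t)=\tfrac1n\operatorname{tr}h_t,\qquad g(t)=\int_0^tk(s)\,ds,$$

$$g=g(\infty)=\tfrac1n\operatorname{tr}H^{-1},\qquad g_2=\int_0^\infty tk(t)\,dt=\tfrac1n\operatorname{tr}H^{-2}.$$

Thus $R=g_2/(ng^2)$. Since $\operatorname{tr}H=n$, Jensen's inequality and the spectral theorem give

$$(2.1)\qquad \tfrac12\le g(1)\le1\le g,\qquad g_2\ge g^2,\qquad g(t)\ge(1-e^{-\gamma t})g,$$

$$(2.2)\qquad (n\gamma g)^{-2}\le R\le(n\gamma g)^{-1}\le1 .$$

In the configuration $x\in\{\pm1\}^n$, vertex $i$ flips at rate $c_i(x)=\frac12x_i(Hx)_i\in[0,1]$. Write $\nabla_if$ for the resulting increment of a function $f$, and put

$$Lf=\sum_ic_i\nabla_if,\qquad T_t=e^{tL},\qquad \Gamma(f_1,f_2)=\sum_ic_i\nabla_if_1\nabla_if_2,\qquad\Gamma(f)=\Gamma(f,f).$$

The stationary law is unique [1, 7]. It is therefore invariant under $x\mapsto-x$ and under the automorphisms of $G$. Let $(X_t)$ be the stationary process. Inside an expectation, functions are evaluated at $X=X_0$ unless a time is indicated. We shall often use the standard identities

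$$(2.3)\qquad \mathbb E\{f_1Lf_2+f_2Lf_1+\Gamma(f_1,f_2)\}=0,\qquad \operatorname{Var}f=\int_0^\infty\mathbb E\,\Gamma(T_tf)\,dt .$$

A direct calculation gives

$$(2.4)\qquad Lx=-Hx,\qquad L(xx^{\sf T})=-Hxx^{\sf T}-xx^{\sf T}H+4\operatorname{diag}(c_1,\dots,c_n).$$

Let $M=\sum_ic_i=\frac n2+\frac12x^{\sf T}Px$ be the total flip rate. Then $LZ=-2Z$ and $\Gamma(Z)=M/\sigma^2$. Hence $\mathbb EM=4\sigma^2$ and $V=M/(4\sigma^2)$. Moreover, $W$ jumps by $\pm1$ at rate $2\sigma^2V\mp\sigma Z$, and in particular $|Z|\le2\sigma V$.

For a matrix $B$, let $B^\circ$ denote $B$ with its diagonal set to zero, and let $\|B\|_\infty=\max_i\sum_j|B_{ij}|$. On symmetric matrices with zero diagonal, define

$$\mathcal DB=(HB+BH)^\circ,\qquad B_t=e^{-t\mathcal D}P .$$

For the inner product $\langle A,B\rangle=\frac1n\operatorname{tr}AB$, the operator $\mathcal D$ is self-adjoint and $\mathcal D\ge2\gamma$. By (2.4), for such matrices $B$,

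$$(2.5)\qquad T_t(x^{\sf T}Bx)=x^{\sf T}(e^{-t\mathcal D}B)x+\text{const}.$$

LEMMA 2.1. *We have $\|B_t\|_\infty\le1$, $\nabla_iT_tM=-2x_i(B_tx)_i$ and*

$$(2.6)\qquad \operatorname{Var}M=4\int_0^\infty\mathbb E\sum_ic_i\,(B_tX)_i^2\,dt .$$

*The function $U=LV$ satisfies*

$$(2.7)\qquad |U|\le2V,\qquad|\nabla_iV|+|\nabla_iU|\le C\sigma^{-2},\qquad\mathbb E(LU)^2\le C\sigma^{-2}.$$

PROOF. The two formulas follow from (2.3), (2.5) and $\nabla_i(x^{\sf T}Bx)=-4x_i(B^\circ x)_i$.

Write $\mathcal D=2(I-\mathcal K)$, where $\mathcal KB=-\frac12(PB+BP)^\circ$. The map $\mathcal K$ is a contraction for $\|\cdot\|_\infty$, and

$$B_t=\sum_{j\ge0}e^{-2t}\frac{(2t)^j}{j!}\,\mathcal K^jP.$$

Hence $\|B_t\|_\infty\le1$ and $\|\mathcal DP\|_\infty\le4$. It follows that $|\nabla_iM|\le2$, $|LM|\le 2M$ and $|\nabla_iLM|\le8$.

The second derivative of $e^{-a}a^j/j!$ with respect to $a$ is this probability times $((j-a)^2-j)/a^2$. The absolute values of these derivatives sum to at most $\min(4,2/a)$. So $\|\partial_t^2B_t\|_\infty\le C/(1+t)$, and (2.3) gives

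$$\mathbb E(L^2M)^2=\operatorname{Var}L^2M\le C\,\mathbb EM\int_0^\infty(1+t)^{-2}dt\le C\sigma^2. \qquad\square$$

LEMMA 2.2. *The matrix $\Sigma=\mathbb EXX^{\sf T}$ satisfies $\mathcal D\Sigma^\circ=-2P$ and $\Sigma\le2H^{-1}$, and $n/(8g)\le\sigma^2\le n/4$. If $G$ is vertex-transitive, then*

$$(2.8)\qquad m:=\mathbb Ec_i=\frac1{2g},\qquad\Sigma=2mH^{-1},\qquad\sigma^2=\frac n{8g}.$$

PROOF. Let $m_i=\mathbb Ec_i\le1$ and $D=\operatorname{diag}(m_i)$, so that $4\sigma^2=\sum_im_i\le n$. By (2.4), $H\Sigma+\Sigma H=4D$. Since $\Sigma^\circ=\Sigma-I$, this gives the first assertion. It also gives $\Sigma=4\int_0^\infty h_tDh_t\,dt\le2H^{-1}$.

The identities $\Sigma_{ii}=1$ now read $\sum_jA_{ij}m_j=1$, where $A_{ij}=4\int_0^\infty h_t(i,j)^2dt$. The matrix $A$ is positive semidefinite by Schur's product theorem, and its entries sum to $2ng$. The Cauchy–Schwarz inequality for $A$ gives $n^2\le2ng\sum_im_i$. In the transitive case $D=mI$, and (2.8) follows. $\square$

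**3. Main results.** Define the convex function $\Psi(v)=(v-1)^2/(v+1)$, $v\ge0$, and put

$$\delta=\mathbb E\Psi(V)\le\min(2,\operatorname{Var}V),\qquad\eta=\sigma^{-1}+\sqrt{\delta/\sigma}.$$

THEOREM 3.1. *There is an absolute constant $\sigma_0$ such that, for every connected nonbipartite regular graph with $\sigma\ge\sigma_0$,*

$$(3.1)\qquad d_{\rm K}\asymp d_{\rm TV}\asymp\delta+\sigma^{-1}.$$

*Moreover, for $0<v\le1$ and $t\in\mathbb R$,*

$$(3.2)\qquad c(\delta+\sigma^{-1})\le\sigma d_{\rm loc}\le C\big(v^{-1}(\delta+\sigma^{-1})+\sigma\,\mathbb P[V<v]\big),$$

$$(3.3)\qquad \big|\mathbb Ee^{itZ}-\mathbb Ee^{-t^2V/2}\big|\le C(1+|t|)^7\eta .$$

REMARK 3.2. By Chebyshev's inequality, $W$ has an atom of mass at least $c/(1+\sigma)$. Also, since $V\ge0$ and $\mathbb EV=1$, we have $\delta\to0$ exactly when $V\to1$ in probability. Thus *$Z$ is asymptotically standard normal if and only if $\sigma\to\infty$ and $V\to1$ in probability*, and in that case $d_{\rm TV}\to0$ as well. If only $\sigma\to\infty$ is assumed, (3.3) shows that every limit law of $Z$ is a mixture of centered normal laws.

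The next lemma says that Stein's identity $\mathbb ELF(Z)=0$ remains nearly true after weighting by a smooth function of $V$. No smoothness of $F$ beyond Lipschitz continuity is needed, which is why the lemma applies to the strong metrics. For $\varphi\in C^3[0,\infty)$, put

$$\|\varphi\|_*=\max_{0\le j\le3}\ \sup_{v\ge0}\,(1+v)^j|\varphi^{(j)}(v)|.$$

LEMMA 3.3. *If $\sigma\ge1$ and $F:\mathbb R\to\mathbb R$ is $1$-Lipschitz, then*

$$|\mathbb E\{\varphi(V)\,LF(Z)\}|\le C\|\varphi\|_*\,\eta .$$

PROOF. Let $\Phi(v,u)$ be a function on the cone $|u|\le2v$ whose second derivatives are bounded by $C/(1+v)$. The total jump rate is $4\sigma^2V$, so Taylor's formula and (2.7) give

$$(3.4)\qquad L\Phi(V,U)=\Phi_v\,U+\Phi_u\,LU+O(\sigma^{-2}).$$

Apply this to $\Phi=u^3/(1+v)^2$ and take expectations. With $A=\mathbb E\{U^4/(1+V)^3\}$, we get

$$2A=3\,\mathbb E\frac{U^2\,LU}{(1+V)^2}+O(\sigma^{-2})\le C\sqrt A\,\sigma^{-1}+C\sigma^{-2}.$$

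Hence $A\le C\sigma^{-2}$.

Assume that $\|\varphi\|_*=1$. After subtracting a constant, we may also assume that $F$ has standard normal mean zero, so that $|F(z)|\le1+|z|$. Put $Y=\varphi'(V)U$. Then $|Y|\le2$, and the increments of $Y$ and of $\varphi(V)$ are $O(\sigma^{-2})$. By (3.4),

$$L\varphi(V)=Y+O(\sigma^{-2}),\qquad LY=\varphi''(V)U^2+\varphi'(V)LU+O(\sigma^{-2}).$$

In particular, $\mathbb E(LY)^2\le C\sigma^{-2}$.

If $f_1$ and $f_2$ have increments $O(\sigma^{-2})$ and $O(\sigma^{-1})$, then $\mathbb E|\Gamma(f_1,f_2)|\le C/\sigma$. Therefore (2.3) gives

$$\mathbb E\{\varphi(V)LF(Z)\}=-\mathbb E\{F(Z)Y\}+O(\sigma^{-1}).$$

Let $f$ be the solution of $f'(z)-zf(z)=F(z)$ for which $f$, $f'$ and $f''$ are bounded by absolute constants ([6], Lemma 2.4). Put $F_1(z)=\int_0^zf$. By Taylor's formula,

$$F(Z)=\tfrac12LF_1(Z)-(V-1)f'(Z)+O(V/\sigma).$$

A second use of (2.3) gives

$$|\mathbb E\{Y\,LF_1(Z)\}|\le C\,\mathbb E|Z\,LY|+C\sigma^{-1}\le C\sigma^{-1}.$$

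Finally, by two applications of the Cauchy–Schwarz inequality,

$$\mathbb E|Y(V-1)|\le\delta^{1/2}\Big(\mathbb E\frac{U^2}{1+V}\Big)^{1/2}\le\delta^{1/2}(2A)^{1/4}\le C\sqrt{\delta/\sigma}.\qquad\square$$

PROOF OF THEOREM 3.1. *Upper bounds.* Let $\mathcal B$ be either the class of all indicators $1_A$, $A\subset\mathbb Z$, or the class of all functions $\sigma1_{\{w\}}$, $w\in\mathbb Z$. For a random variable $Y$, write $[Y]=\sup_{b\in\mathcal B}|\mathbb E\{Yb(W)\}|$.

For $b\in\mathcal B$, let $f$ vanish on $w\le w_0$ and solve the Stein–Chen equation

$$(n/2-w_0)\Delta f(w)-(w-n/2)f(w)=b(w)-\Pi(b),\qquad w\ge w_0,$$

where $\Delta f(w)=f(w+1)-f(w)$. We use the bounds in [3], Lemma 1.1.1, and [13], (3.13)–(3.15). For both classes $|f|\le\sigma^{-1}$. For the first class $|\Delta f|\le\sigma^{-2}$, and for the second $\sum_w|\Delta f(w)|\le2\sigma^{-1}$. In either case,

$$|\mathbb E\{Y\sigma^2\Delta f(W)\}|\le2[Y].$$

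Let $F$ be the piecewise linear function for which $F(Z)$ increases by $f(w)$ as $W$ goes from $w-1$ to $w$. It is $1$-Lipschitz, and

$$\tfrac12LF(Z)=\sigma^2\Delta f(W)-(W-n/2)f(W)+\Big(V-1-\frac Z{2\sigma}\Big)\sigma^2\Delta f(W).$$

We have $0\le n/2-w_0-\sigma^2<1$ and $\mathbb P[W<w_0]\le\sigma^{-2}$. So the first two terms on the right together differ from $b(W)-\Pi(b)$ by $O(1/\sigma)$ in $L^1$. When $\|\varphi\|_*\le C$, Lemma 3.3 therefore yields

$$(3.5)\qquad |\mathbb E\{\varphi(V)(b(W)-\Pi(b))\}|\le C\big(\eta+[\varphi(V)(V-1)]+\sigma^{-1}[\,|Z|\,]\big).$$

First take $\varphi(v)=2(v-1)/(v+1)$. Then

$$\varphi(v)(v-1)=2\Psi(v),\qquad v-1=\varphi(v)+\Psi(v),\qquad\mathbb E\varphi(V)=-\delta.$$

Since $\Pi(b)\le C$, inequality (3.5) bounds $[\varphi(V)]$, and hence $[V-1]$. Insert this bound into (3.5) with $\varphi=1$. As $\eta\le2(\delta+\sigma^{-1})$, we obtain

$$(3.6)\qquad \sup_{b\in\mathcal B}|\mathbb Eb(W)-\Pi(b)|\le C\big(\delta+\sigma^{-1}+[\Psi(V)]+\sigma^{-1}[\,|Z|\,]\big).$$

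For the first class, $[\Psi(V)]=\delta$ and $[\,|Z|\,]\le1$. This proves the upper bound for $d_{\rm TV}$. The bound for $d_{\rm K}$ follows from the Berry–Esseen theorem for $\Pi$.

For the second class, let $z=(w-n/2)/\sigma$. With $\operatorname{sgn}0=0$,

$$(3.7)\qquad L|Z-z|=4\sigma V1_{\{W=w\}}-2Z\operatorname{sgn}(Z-z).$$

Taking expectations and using $\mathbb EZ=0$ gives

$$\sigma\,\mathbb E\{V;W=w\}\le\mathbb E\{|Z|;|Z|\ge|z|\}\le1/|z|.$$

Thus $[\,|Z|V]\le1$. Since $|Z|\le2\sigma V$, it follows that

$$\sigma^{-1}[\,|Z|\,]\le(v\sigma)^{-1}+2\sigma\,\mathbb P[V<v].$$

Next put $\chi(v)=\Psi(v)/(1+v)$. Taylor's formula gives $L\sqrt{1+Z^2}\le2(1+V)-2|Z|$. By Lemma 3.3, this implies $\mathbb E\{\chi(V)|Z|\}\le\delta+C\eta$. Applying Lemma 3.3 to (3.7) then gives $[\chi(V)V]\le C(\delta+\eta)$. Finally,

$$\Psi(V)\le2v^{-1}\chi(V)V+1_{\{V<v\}}.$$

So (3.6) implies the upper bound in (3.2).

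*Proof of (3.3).* Let $t>0$. For $0\le u\le t$, put

$$\varphi_u(v)=e^{-(t^2-u^2)v/2},\qquad\psi(u)=\mathbb E\{\varphi_u(V)\cos uZ\}.$$

Then $\psi'(u)=\mathbb E\{\varphi_u(V)(uV\cos uZ-Z\sin uZ)\}$. The expression in parentheses equals $\frac12LF(Z)+O(u^2V/\sigma)$, where $F(z)=-u^{-1}\cos uz$. Since $\|\varphi_u\|_*\le C(1+t)^6$, Lemma 3.3 gives $|\psi'(u)|\le C(1+t)^6\eta$. Integrate over $[0,t]$ and use the symmetry of $Z$.

*Lower bounds.* Let $d$ be any one of $d_{\rm K}$, $d_{\rm TV}$ and $\sigma d_{\rm loc}$. We first show that $d\ge c/\sigma$. For $d_{\rm K}$ this holds because $W$ has an atom of mass at least $c/\sigma$. For the other two, Stirling's formula gives, uniformly for $|z|\le1$,

$$\Pi\{w\}=\frac{e^{-z^2/2}}{\sigma\sqrt{2\pi}}\Big(1+\frac{z^3-3z}{6\sigma}\Big)+O(\sigma^{-3}).$$

So $|\Pi\{w\}-\Pi\{n-w\}|\ge c\sigma^{-2}$ for $\frac12\le z\le1$, whereas $\mathbb P[W=w]=\mathbb P[W=n-w]$.

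Now integrate (3.3) against the standard normal density in $t$. This gives

$$\mathbb Ee^{-Z^2/2}=\mathbb E(1+V)^{-1/2}+O(\eta).$$

The function $(1+v)^{-1/2}$ exceeds its tangent at $1$ by at least $c\Psi(v)$. Hence

$$\mathbb Ee^{-Z^2/2}-2^{-1/2}\ge c\delta-C\eta\ge\tfrac12c\delta-C'\sigma^{-1}.$$

The function $e^{-z^2/2}$ has standard normal mean $2^{-1/2}$ and total variation $2$, and its sum over the lattice carrying $Z$ is $O(\sigma)$. So the left side is at most $C(d+\sigma^{-1})\le Cd$. $\square$

For vertex-transitive graphs, $\delta$ can be evaluated.

THEOREM 3.4. *For every connected nonbipartite vertex-transitive graph with $\sigma\ge\sigma_0$,*

$$(3.8)\qquad d_{\rm K}\asymp d_{\rm TV}\asymp R+\sigma^{-1},\qquad\text{where }\ \sigma^2=\frac{n^2}{8\sum_j(1+\lambda_j)^{-1}} .$$

*Along any sequence of connected nonbipartite vertex-transitive graphs, $Z$ is asymptotically standard normal if and only if $R\to0$ or, equivalently,*

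$$(3.9)\qquad \sum_{j=1}^n\frac{1+\lambda_n}{1+\lambda_j}\to\infty .$$

The proof needs five lemmas. The first two are geometric. They show that $g(t)$ grows more slowly than any power of $t$, apart from a term that comes from graphs resembling a long cycle.

Write $\beta(a)$ for the number of vertices in a ball of radius $a$. We use the following result of Tessera and Tointon ([17], Corollary 1.4), which is due to Tao [16] for Cayley graphs.

*For every $d>0$ there is $i_0$ with the following property. If a connected, locally finite, vertex-transitive graph satisfies $\beta(i)\le i^d\beta(1)$ for some integer $i\ge i_0$, then $\beta(li)\asymp f(l)\beta(i)$ for all $l\in\mathbb N$. Here $f$ is continuous and piecewise monomial on $[1,\infty)$, with $f(1)=1$ and nonnegative integer degrees. The number of pieces, their degrees and the implied constants are bounded in terms of $d$.*

The constants in this result are not effective, and so neither are those in (3.8). The passage to a scaling limit in the next proof follows the approach of [5].

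LEMMA 3.5. *For $0<\varepsilon<1/2$ there is $j_0$ such that the following holds for all integers $j\ge j_0$. Let $G'$ be a finite connected vertex-transitive graph with $\beta(j)\le j^{2-\varepsilon}\beta(1)$. Suppose that an automorphism of order two moves every vertex by the same distance $\ell\ge j^3$. Then $G'$ has at most $j^3\ell\beta(1)$ vertices.*

PROOF. Take a sequence of counterexamples with $j\to\infty$. Constants may depend on $\varepsilon$ and on the sequence, and we pass to subsequences freely.

Apply the quoted result with $i=\lceil j^{\varepsilon/4}\rceil$ and $d=8/\varepsilon$. We may assume that the number of pieces and their degrees are constant. We may also assume that, for each piece, the ratio of its endpoints either stays bounded or tends to infinity. In the second case we call the piece long; the last piece is long. Since $f(j/i)=o((j/i)^2)$, some long piece that starts before $j/i$ has degree at most $1$.

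Consider scales $a$ with $a/i\to\infty$. Divide distances by $a$ and counting measure by $\beta(a)$. Volume doubling holds uniformly above scale $i$. By Gromov's compactness theorem, the pointed rescaled graphs converge along a subsequence to a proper homogeneous geodesic space $\mathcal Y$ with an invariant doubling measure $\mu$. We claim:

$(*)$ *If $\mathcal Y$ is unbounded and its balls of radius $t\le1$ have measure at least $ct$, then $\mathcal Y$ is isometric to $\mathbb R$, and $\mu$ is comparable to Lebesgue measure.*

A unit ball contains $c/t$ disjoint balls of radius $t$, so these balls have measure $\asymp t$. Hence $\mu$ is comparable to the Hausdorff measure $\mathcal H^1$. Being unbounded, proper, geodesic and homogeneous, $\mathcal Y$ contains a geodesic line. By the density theorem for doubling measures ([9], Chapter 1), $\mathcal H^1(B(y,t))\sim2t$ as $t\to0$ at some point $y$ of this line. By homogeneity, the same holds at every point. If some point lay off the line, a shortest path from it to the line would end at a point $y$ with $\mathcal H^1(B(y,t))\ge3t$ for small $t$. This proves $(*)$.

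Suppose that a long piece of degree at most $1$ ends at $a/i$, and that the next long piece has degree at least $2$. The limit at scale $a$ then satisfies the hypotheses of $(*)$ and has at least quadratic volume growth, which is impossible. So every long piece meeting $[j/i,\infty)$ has degree at most $1$, and

$$\beta(a')\le C(a'/a)\beta(a),\qquad j\le a\le a'.$$

In particular, $G'$ has at most $Cj\beta(1)\operatorname{diam}G'$ vertices. As $G'$ is a counterexample, $\operatorname{diam}G'/\ell\to\infty$. By $(*)$, the limit at scale $\ell$ is $\mathbb R$. The automorphisms converge to an isometric involution of $\mathbb R$ that moves every point by distance $1$, and no such map exists. $\square$

For the rest of this section, $G$ is vertex-transitive and $o$ is a fixed vertex.

LEMMA 3.6. *For $0<\varepsilon<1/2$ there is $C_\varepsilon$ such that, for $1\le s\le t$,*

$$g(t)\le C_\varepsilon\Big(\frac ts\Big)^\varepsilon g(s)+C_\varepsilon\frac{\sqrt{t/\gamma}}n .$$

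PROOF. Constants in this proof may depend on $\varepsilon$.

Let $\tilde G$ be the bipartite double cover of $G$. Its vertices are the pairs $(i,\pm)$, and $(i,\pm)$ is adjacent to $(j,\mp)$ whenever $i$ is adjacent to $j$. It is connected. Let $\iota$ be the map that changes the sign. The group generated by $\iota$ and the automorphisms of $G$ acts transitively on $\tilde G$ and commutes with $\iota$. Invariance below refers to this group, and we write $o$ also for $(o,+)$.

Let $\tilde P$ be the transition matrix of $\tilde G$. Put $\tilde p_t=e^{-t(I-\tilde P)}$ and $\tilde p(t)=\tilde p_t(o,o)$. The function $\tilde p(\cdot)$ is decreasing and log-convex. On functions that are odd under $\iota$, the operator $I-\tilde P$ acts as $H$. Thus $k(t)=\tilde p(t)-\tilde p_t(o,\iota o)$.

Let $\omega(x,y)$ be the kernel of the projection onto the odd eigenfunctions with eigenvalue $\gamma$, normalized to equal $1$ on the diagonal. The nonnegative function $1-\omega(o,\cdot)$ vanishes at $o$, equals $2$ at $\iota o$, and has drift at most $\gamma$ under the walk. So the walk from $o$ hits $\iota o$ by time $s$ with probability at most $\gamma s/2$. By the strong Markov property,

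$$(3.10)\qquad s\tilde p(s)\le\int_0^s\tilde p(u)\,du\le2g(s),\qquad s\le1/\gamma .$$

Put $\psi(u)=u^{1-\varepsilon}\tilde p(u)$ and $\mathcal I=[2r,1/(C_1\gamma)]$. We claim that, for suitable constants $K$, $C_1$ and $C_2$,

$$(3.11)\qquad u\in\mathcal I\ \text{ and }\ \psi\ge\psi(u)\text{ on }[u,Ku]\quad\Longrightarrow\quad\tilde p(u)\le\frac{C_2}{n\sqrt{\gamma u}} .$$

Assume the left side. Then $\tilde p(2u)\ge\tilde p(u)/2$, and $\tilde p(4u)\ge\tilde p(2u)/4$ by log-convexity. As in the spectral embedding method [10], we use the invariant pseudometrics $\sqrt{1-\omega}$ and

$$\rho_t(x,y)=\big(1-\tilde p_t(x,y)/\tilde p(t)\big)^{1/2}.$$

Define a graph $G'$ on the vertices of $\tilde G$ by joining $x\ne y$ when $\tilde p_{2u}(x,y)\ge\tilde p(2u)/8$. Let $\beta$ be its growth function. Then $\beta(1)\le8/\tilde p(2u)$, and

$$\tilde p(4u)=\sum_y\tilde p_{2u}(o,y)^2\le\tilde p(2u)/8+\beta(1)\tilde p(2u)^2.$$

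So $\beta(1)\asymp1/\tilde p(u)$, with absolute constants. By log-convexity,

$$(3.12)\qquad \sum_y\tilde P(x,y)\rho_{2u}(x,y)^2=-\frac{\tilde p'(2u)}{\tilde p(2u)}\le\frac1u .$$

Since $u\ge2r$, every edge of $\tilde G$ is therefore an edge of $G'$. In particular, $G'$ is connected.

For any invariant pseudometric $\rho$, the Chapman–Kolmogorov equation and the triangle inequality give

$$\tilde p_{2u}(x,y)\rho(x,y)^2\le4\tilde p(u)\sum_z\tilde p_u(o,z)\rho(o,z)^2.$$

Hence, for every edge $xy$ of $G'$,

$$(3.13)\qquad \rho(x,y)^2\le64\sum_z\tilde p_u(o,z)\rho(o,z)^2 .$$

For $\rho=\rho_{Ku}$, the sum equals $1-\tilde p(Ku+u)/\tilde p(Ku)$, which is at most $(\log K)/(K-1)$ by log-convexity. Let $j=\lfloor\frac1{16}\sqrt{(K-1)/\log K}\rfloor$. On the $G'$-ball of radius $j$ about $o$ we then have $\tilde p_{Ku}(o,\cdot)\ge\frac34\tilde p(Ku)$. Thus $\beta(j)/\beta(1)$ is at most an absolute constant times $K^{1-\varepsilon}$. Fix $K$ so large that $j\ge j_0$ and $\beta(j)\le j^{2-\varepsilon}\beta(1)$.

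For $\rho=\sqrt{1-\omega}$, the sum in (3.13) is $1-e^{-\gamma u}\le\gamma u$. So the common $G'$-distance $\ell$ between $x$ and $\iota x$ satisfies $8\ell\sqrt{\gamma u}\ge\sqrt2$. Fix $C_1$ so large that this forces $\ell\ge j^3$. Lemma 3.5 now gives

$$n\le C\ell\beta(1).$$

Let $D$ be the path pseudometric on $G'$ with edge lengths $\rho_{2u}\le1$. On a $D$-shortest path with the fewest edges, any two consecutive edges have total length greater than $\sqrt{7/8}$. Hence $D(o,\iota o)\ge\ell/4$.

The function $f(x)=D(x,\iota o)-D(x,o)$ is odd. By (3.12), its Dirichlet form on $\tilde G$ is at most $4n/u$. It is at least $\ell/8$ on the $G'$-ball of radius $\ell/16$ about $o$. This ball contains $c\ell$ disjoint unit balls, centered along a geodesic. The variational principle gives

$$\gamma\le\frac{Cn}{u\,\ell^3\beta(1)}\le\frac{C\beta(1)^2}{un^2}\le\frac C{un^2\tilde p(u)^2},$$

which proves (3.11).

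Now let $s\le t$ belong to $\mathcal I$, and put $\Lambda=\psi(s)+C_2t^{1/2-\varepsilon}/(n\sqrt\gamma)$. Let $u$ be the largest point of $[s,t]$ with $\psi(u)\le\Lambda$. If $Ku\le t$, then $\psi(u)=\Lambda$, while (3.11) gives $\psi(u)<\Lambda$. So $u>t/K$, and therefore $\psi(t)\le K\Lambda$. By (3.10),

$$k(t)\le\tilde p(t)\le Cg(s)s^{-\varepsilon}t^{\varepsilon-1}+\frac C{n\sqrt{\gamma t}} .$$

Integration proves the lemma for $s,t\in\mathcal I$.

The general case follows because $g(\cdot)$ changes by a bounded factor on each of $[1,2r]$ and $[1/(C_1\gamma),\infty)$. For the first interval, use $k(u)\le p_u(o,o)\le e^{-u}+1/r$. For the second, use (2.1). $\square$

The next two lemmas concern linear functions of $X$ under the law weighted by a flip rate. Recall that $m=\mathbb Ec_o=1/(2g)$ may be small.

LEMMA 3.7. *We have $\|B_t\|_\infty\le1/g(t\vee1)$. Suppose that $a,\tau>0$ satisfy $g(u\vee1)\ge a(u/\tau)^{1/2}$ for $0<u\le\tau$. Then, for every vertex $j$ and every $\nu\in\mathbb R^n$,*

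$$T_\tau c_j\le\frac2a,\qquad\mathbb E\big\{c_j(X_\tau)\,(\nu\cdot X_\tau-\nu\cdot X_0)^2\big\}\le\frac{Cm\tau|\nu|^2}a .$$

PROOF. Start two independent rate-one walks at $o$ and at a random neighbor of $o$. Let $q(t)$ be the probability that they do not meet by time $t$. For two walks that both start at $o$, decomposing at their last separation before time $t$ gives

$$1\ge\int_0^t2p_{2s}(o,o)\,q(t-s)\,ds\ge q(t)g(t).$$

Since also $q\le1$, we have $q(t)\le1/g(t\vee1)$.

Replacing $\mathcal K$ by $-\mathcal K$ in the proof of Lemma 2.1 produces the semigroup of two independent walks killed when they meet. This semigroup dominates $e^{-t\mathcal D}$ entrywise. So the absolute values of the entries of $B_t$ sum to at most $nq(t)$, and $\|B_t\|_\infty\le q(t)$ by transitivity.

Apply the same domination and (2.5) to $c_j=\frac12+\frac12x_j(Px)_j$. It shows that the oscillation of $T_tc_j$ is at most $q(t)$. Thus $T_tc_j\le m+q(t)\le2/g(t\vee1)$.

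By (2.4) and (2.8),

$$\mathbb E(\nu\cdot X_u-\nu\cdot X_0)^2=2\nu^{\sf T}(I-h_u)\Sigma\nu\le4mu|\nu|^2.$$

Split $[0,\tau)$ into the intervals $[\tau-2u,\tau-u)$ with $u=2^{-l}\tau$, $l\ge1$. By the Markov property, the increment over the $l$th interval has $c_j(X_\tau)$-weighted second moment at most

$$\frac{8mu|\nu|^2}{g(u\vee1)}\le\frac{8m\tau|\nu|^2}a\,2^{-l/2}.$$

Minkowski's inequality completes the proof. $\square$

Given $\varepsilon>0$ and $s_0\ge8$, call $s\ge s_0$ *good* if

$$(3.14)\qquad g(u)\ge(u/s)^\varepsilon g(s)\ \text{ for }1\le u\le s,\qquad k(s/4)\le32k(s).$$

The first condition implies $sk(s)\le\varepsilon g(s)$ and $g(s)\le s^\varepsilon$.

LEMMA 3.8. *There are absolute constants $\alpha>0$, $\varepsilon\in(0,1/4)$ and $s_0$ such that, if $s$ is good, $s/4\le u\le s/2$ and $\theta=\alpha\sqrt{sk(s)/g(s)}$, then*

$$(3.15)\qquad \mathbb E\{c_o;\ |(h_u^\circ X)_o|\ge\theta\}\ge m/2 .$$

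PROOF. We shall choose $\alpha$ small, then $\varepsilon\le\alpha$ with $\alpha^{4\varepsilon}\ge1/2$, and then $s_0$ large. The constants $C$ below do not depend on these choices.

Put $y=h_ux$ and $f=y_o=\nu\cdot x$, where $\nu$ is row $o$ of $h_u$. Then $|y_i|\le1$, and $|\nu|^2=k(2u)\in[k(s),32k(s)]$. Since $g(s)\le s^\varepsilon$, we have $2|\nu|\le\theta$ if $s_0$ is large. So the jumps of $f$ are at most $\theta$, and $|f-(h_u^\circ x)_o|\le\theta$. It is therefore enough to prove

$$\mathbb E\{c_o;|f|\le2\theta\}\le m/2.$$

From (2.8) and the convexity of $k$,

$$(3.16)\qquad \mathbb E(1-f^2)=2mg(2u)\le2mg(s),\qquad\mathbb E(Lf)^2=-2mk'(2u)\le\frac{Cmk(s)}s .$$

The matrix $J_{ij}=h_u(i,j)^2/k(2u)$ is symmetric, stochastic and positive semidefinite. Moreover, $\Gamma(f)=4k(2u)\sum_jJ_{oj}c_j$.

We begin with an occupation estimate of Tanaka type. Let $\Phi'$ be the odd function that equals $z$ on $[0,5\theta]$, is linear on $[5\theta,\frac12]$ and vanishes on $[\frac12,\infty)$. Then

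$$0=\mathbb EL\Phi(f)\ge\mathbb E\{\Phi'(f)Lf\}+\tfrac12\mathbb E\{\Gamma(f);|f|\le4\theta\}-C\theta\,\mathbb E\Gamma(f).$$

By (3.16), $\mathbb P[|f|\le\frac12]\le Cmg(s)$, and so

$$|\mathbb E\{\Phi'(f)Lf\}|\le C\theta m\sqrt{g(s)k(s)/s}=C\alpha mk(s).$$

Since $\theta\le\alpha$, it follows that

$$(3.17)\qquad \sum_jJ_{oj}\,\mathbb E\{c_j;|f|\le4\theta\}\le C\alpha m .$$

It remains to replace this average over $j$ by the single term $j=o$. Lemma 3.7 applies with $\tau=\alpha^4s$ and $a=g(s)/2$. For every $j$, it gives

$$(3.18)\qquad T_\tau c_j\le\frac4{g(s)},\qquad\mathbb E\{c_j(X_\tau);|f(X_\tau)-f(X_0)|>\theta\}\le C\alpha^2m .$$

Define the random vectors $w_i=1_{\{|y_i|\le3\theta\}}T_\tau c_i$ and $\xi_i=1-|y_i|$. For random vectors write $(w,\xi)=\frac1n\mathbb E\sum_iw_i\xi_i$. By (3.18),

$$(3.19)\qquad \mathbb E\{c_o;|f|\le2\theta\}\le\mathbb Ew_o+C\alpha^2m\le2(w,\xi)+C\alpha^2m .$$

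By (3.17) and (3.18),

$$(w,Jw)\le\frac4{g(s)}\sum_jJ_{oj}\,\mathbb E\{c_j(X_\tau);|f(X_0)|\le3\theta\}\le\frac{C\alpha m}{g(s)} .$$

We also have $(w,w)\le4m/g(s)$ and $(\xi,\xi)\le2mg(s)$.

Next, $|h_u(i,j)|\le k(u)$ implies $J_{ij}\le32p_u(i,j)$. Compare Dirichlet forms, using $I-p_u\le u(I-P)$ and $|y|^{\sf T}(I-P)|y|\le y^{\sf T}Hy$, where $|y|$ is the vector of absolute values. This gives

$$(\xi,(I-J)\xi)\le32u\,(y,Hy)=64\,u\,m\,k(2u)\le C\varepsilon mg(s).$$

Since $0\le J\le I$, the Cauchy–Schwarz inequality yields

$$(w,\xi)\le\sqrt{(w,Jw)(\xi,\xi)}+\sqrt{(w,w)(\xi,(I-J)\xi)}\le Cm(\sqrt\alpha+\sqrt\varepsilon).$$

For small $\alpha$, the right side of (3.19) is therefore at most $m/2$. $\square$

From now on $\alpha$, $\varepsilon$ and $s_0$ are fixed as in Lemma 3.8.

LEMMA 3.9. *Suppose that $\sigma\ge1$, $\delta\le1/48$ and $a\ge1$. Let $\theta(\cdot)\ge0$ be a measurable function such that (3.15) holds with $\theta=\theta(u)$ for every $u\in[0,a]$. Then*

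$$\delta\ge\frac c{\sigma^2g(a)^2}\int_0^a\theta(u)^2\,du .$$

PROOF. By (2.4), $L(x^{\sf T}h_ux)=2\partial_u(x^{\sf T}h_ux)+4k(u)M$. Hence

$$Y_t=\frac1{8\sigma^2g(a)}\Big(n-X_t^{\sf T}h_{a-2t}X_t+4\int_0^tk(a-2s)M(X_s)\,ds\Big),\qquad0\le t\le\frac a2,$$

is a nonnegative martingale. Its final value is a weighted average of the variables $V(X_s)$. By Jensen's inequality, $\mathbb E\Psi(Y_t)\le\delta$ for all $t$. Consequently,

$$\mathbb E\{V(X_t);Y_t>2\}\le2\,\mathbb P[Y_t>2]+\mathbb E\{V;V>2\}\le12\delta\le\tfrac14 .$$

A flip at $i$ changes $Y_t$ by $x_i(h^\circ_{a-2t}x)_i/(2\sigma^2g(a))$, which is at most $1$ in absolute value. Since $\Psi$ is convex and $\Psi''\ge1/8$ on $[0,3]$, Dynkin's formula gives

$$\delta\ge\frac c{\sigma^4g(a)^2}\int_0^{a/2}\mathbb E\Big\{\sum_ic_i(X_t)\,(h^\circ_{a-2t}X_t)_i^2;\ Y_t\le2\Big\}\,dt .$$

By (3.15) and the previous estimate, the integrand is at least $\theta(a-2t)^2\,nm\,(\frac12-\frac14)=\sigma^2\theta(a-2t)^2$. $\square$

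PROOF OF THEOREM 3.4. By Theorem 3.1 and (2.8), assertion (3.8) amounts to $\delta+\sigma^{-1}\asymp R+\sigma^{-1}$.

For $t\ge1$, let $s(t)$ be the largest minimizer of $g(u)u^{-\varepsilon}$ on $[1,t]$. It satisfies the first condition in (3.14). If $s=s(t)$ lies in $[s_0,t)$, then $sk(s)=\varepsilon g(s)$. In that case $s$ is good, because

$$\tfrac s8\,k(s/4)\le g(s)-g(s/8)\le(1-8^{-\varepsilon})g(s)\le(\log8)\,sk(s).$$

Fix $K$ with $K^{\varepsilon/2}\ge\max(2,2C_{\varepsilon/2})$, where $C_{\varepsilon/2}$ is the constant from Lemma 3.6.

*Case 1: $s:=s(t)<t/K$ for some $t$.* Then $g(Ks)\ge K^\varepsilon g(s)$. Lemma 3.6, with exponent $\varepsilon/2$, gives

$$(3.20)\qquad g(s)\le C\sqrt{s/\gamma}\,/n .$$

Since $g\ge4g(s)$, (2.1) shows that $s\le1/\gamma$. By Lemma 3.6 again,

$$g\le2g(1/\gamma)\le C(\gamma s)^{-1/2}g(s)+\frac C{n\gamma}\le\frac C{n\gamma}.$$

So $R\ge c$ by (2.2).

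By (2.2), (2.8) and (3.20), we also have $\sigma^2\le n^2\gamma/8\le Cs/g(s)^2$. If $s<s_0$, then $\sigma\le C$. Otherwise $s$ is good and $sk(s)=\varepsilon g(s)$. Lemmas 3.8 and 3.9, with $a=s$, then show that either $\delta>1/48$ or

$$\delta\ge\frac{cs}{\sigma^2g(s)^2}\ge c.$$

Thus, when $\sigma\ge\sigma_0$, both $\delta+\sigma^{-1}$ and $R+\sigma^{-1}$ are of order $1$.

*Case 2: $s(t)\ge t/K$ for all $t\ge1$.* By concavity, $g(s(t))\ge g(t)/K$. Hence

$$(3.21)\qquad g(u)\ge K^{-1}(u/t)^\varepsilon g(t),\qquad1\le u\le t .$$

We shall prove that

$$(3.22)\qquad cR-C/n\le\delta\le\operatorname{Var}V\le CR .$$

This suffices, since $\sigma\le n$.

For the upper bound, let $\tau=\inf\{t\ge1:g(t)\ge g/2\}$. Then $\tau\le2g_2/g$: if $\tau>1$, this follows from $g_2\ge\tau(g-g(\tau))$, and otherwise from (2.1). By (2.6) and (2.8),

$$\operatorname{Var}V=\frac{16g^2}n\int_0^\infty\mathbb E\{c_o\,(B_tX)_o^2\}\,dt .$$

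So we must bound the integral by $Cg_2/g^4$. By Lemma 3.7 and (3.21), the part over $[0,\tau]$ is at most

$$m\int_0^\tau g(t\vee1)^{-2}dt\le C\tau/g^3\le Cg_2/g^4.$$

Lemma 3.7 also applies with this $\tau$ and $a=g/(2K)$. Together with (2.8), it gives

$$\mathbb E\{c_o(\nu\cdot X)^2\}\le Cg^{-2}\big(\nu^{\sf T}H^{-1}\nu+\tau|\nu|^2\big).$$

Take for $\nu$ the row $o$ of $B_t$. It remains to show that

$$(3.23)\qquad \int_\tau^\infty\langle B_t,B_t\rangle\,dt\le\frac Cg,\qquad\int_\tau^\infty\langle B_t,H^{-1}B_t\rangle\,dt\le\frac{Cg_2}{g^2}.$$

Put $\kappa(t)=\langle B_t,\mathcal D^{-1}P\rangle\ge0$. By Lemma 2.2, $\kappa(t)=-\frac12\langle B_t,\Sigma\rangle$. Therefore

$$\kappa(t)\le\tfrac12\|B_t\|_\infty\le\frac1g\quad(t\ge\tau),\qquad\int_0^\infty\kappa(t)\,dt=\tfrac14\langle\Sigma^\circ,\Sigma^\circ\rangle\le\frac{g_2}{4g^2}.$$

The first integral in (3.23) equals $\kappa(2\tau)/2$, which proves the first bound.

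For the second, note that polynomials in $H$ have constant diagonal. So $\mathcal D$ preserves the space of those with trace zero, and this space contains $B_t$. On it, $\mathcal D^{-1}B=\frac12H^{-1}(B-\langle B,\Sigma\rangle I)$, as one checks by applying $\mathcal D$. Consequently, for $t\ge\tau$,

$$\langle B_t,H^{-1}B_t\rangle=2\kappa(2t)+4g\kappa(t)^2\le2\kappa(2t)+4\kappa(t).$$

This proves (3.23).

For the lower bound in (3.22), we may assume that $\delta\le1/48$. Put $t_j=4^jKs_0$ and $a_j=t_j^2k(t_j)$ for $j\ge0$. Let $\mathcal J$ be the set of $j\ge1$ with $k(t_j/4)\le32k(t_j)$. For all other $j\ge1$ we have $a_j<a_{j-1}/2$. Hence

$$g_2\le t_0^2+8\sum_{j\ge0}a_j\le C+16\sum_{j\in\mathcal J}a_j .$$

For $j\in\mathcal J$, the number $s_j=s(t_j)\in[t_j/K,t_j]$ is good, whether or not it equals $t_j$. Also $s_j^2k(s_j)\ge a_j/K^2$. The intervals $[s_j/4,s_j/2]$ have bounded overlap. Let $\theta(u)$ be the largest value supplied by Lemma 3.8 for those intervals that contain $u$, and $0$ if there are none. Lemma 3.9, with $a\to\infty$, gives

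$$\delta\ge\frac c{\sigma^2g^3}\sum_{j\in\mathcal J}a_j\ge\frac{cg_2-C}{ng^2}\ge cR-\frac Cn .$$

This proves (3.22), and hence (3.8).

If $Z$ is asymptotically standard normal, then $\sigma\to\infty$ by Remark 3.2, and $R\to0$ by (3.8).

Conversely, suppose that $R\to0$. Then $n\to\infty$, because $R\ge1/n$. The bound $R\ge c$ in Case 1 did not require $\sigma\ge\sigma_0$, so Case 2 holds eventually. By (2.1), (2.2) and (3.21),

$$g\le2g(1/\gamma)\le C\gamma^{-\varepsilon}\le C(ng)^\varepsilon.$$

Thus $g=O(n^{1/3})$ and $\sigma\to\infty$, and (3.8) gives $d_{\rm K}\to0$. The equivalence with (3.9) is (2.2). $\square$

**4. Applications.** We first turn Theorem 3.1 into explicit bounds that need no symmetry. We then evaluate Theorem 3.4 for two families of graphs.

4.1. *Arbitrary regular graphs.* Recall that $\gamma=1+\lambda_n$ and $g=n^{-1}\sum_j(1+\lambda_j)^{-1}\le1/\gamma$.

THEOREM 4.1. *For every connected nonbipartite regular graph,*

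$$(4.1)\qquad d_{\rm K}+d_{\rm TV}\le C\Big(\sqrt{\frac gn}+\frac{g\log(2g)}{n\gamma}\Big).$$

*There is an absolute constant $C_0$ such that, if $n\gamma\ge C_0g^2\log^2n$, then*

$$(4.2)\qquad d_{\rm loc}\asymp d_{\rm TV}/\sigma .$$

*In particular, along any sequence of regular graphs with $n\to\infty$ and $\lambda_n$ bounded away from $-1$,*

$$d_{\rm TV}\asymp n^{-1/2},\qquad d_{\rm loc}\asymp n^{-1},$$

*with constants depending only on the lower bound for $\gamma$.*

PROOF. By Lemma 2.2,

$$\int_0^\infty\langle B_t,B_t\rangle\,dt=-\tfrac14\langle P,\Sigma\rangle\le\tfrac14.$$

Since $\mathcal D\ge2\gamma$, the integral over $[\tau,\infty)$ is at most $e^{-4\gamma\tau}/4$. The integrand in (2.6) is at most $\mathbb EM$, and also at most $\operatorname{tr}(B_t\Sigma B_t)\le(2n/\gamma)\langle B_t,B_t\rangle$. Hence

$$\operatorname{Var}M\le4\tau\,\mathbb EM+(2n/\gamma)e^{-4\gamma\tau}.$$

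Choose $4\gamma\tau=\log g$ and use $n\le2g\,\mathbb EM$. This gives $\delta\le\operatorname{Var}V\le2g(4+\log g)/(n\gamma)$. Since $\sigma^{-1}\le\sqrt{8g/n}$, (4.1) follows from (3.1) when $\sigma\ge\sigma_0$, and is trivial otherwise.

By Lemma 2.1, the martingale $t\mapsto T_{s-t}M(X_t)$, $0\le t\le s$, has jumps of size at most $2$. Its predictable quadratic variation is at most

$$4n\int_0^\infty\min(1,ne^{-4\gamma t})\,dt\le Cn\gamma^{-1}\log n .$$

Apply Freedman's inequality [8] and let $s\to\infty$. We obtain

$$\mathbb P[V<1/2]\le\exp\Big(-\frac{cn\gamma}{g^2\log n}\Big).$$

If $C_0$ is large, the hypothesis of (4.2) implies that $\sigma\ge\sigma_0$ and that this probability is at most $1/n\le\sigma^{-2}$. So (4.2) follows from (3.1) and (3.2). $\square$

REMARK 4.2. On a regular graph, $p_t(i,i)\le Ct^{-1/2}$ for $t\le n^2$ ([1], Chapter 6). Hence $g\le2g(1/\gamma)\le C\gamma^{-1/2}$ when $\gamma\ge n^{-2}$. By (4.1), the central limit theorem holds along every sequence of regular graphs for which $(1+\lambda_n)(n/\log n)^{2/3}\to\infty$.

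4.2. *Tori.* Let $G=\mathbb Z_\ell^d$, with $d\ge2$ fixed and $\ell$ odd and large. Constants here may depend on $d$. The eigenvalues of $H$ are

$$\frac1d\sum_{a=1}^d\big(1-\cos(\pi j_a/\ell)\big)\asymp|j|^2/\ell^2,$$

where the $j_a$ run over the odd integers in $(-\ell,\ell]$. Thus $\operatorname{tr}H^{-1}\asymp\ell^2\log\ell$ for $d=2$, and $\operatorname{tr}H^{-1}\asymp\ell^d$ for $d\ge3$. Similarly, $\operatorname{tr}H^{-2}$ is of order $\ell^4$ for $d\le3$, of order $\ell^4\log\ell$ for $d=4$, and of order $\ell^d$ for $d\ge5$. Theorems 3.4 and 4.1 give

$$d_{\rm K}\asymp d_{\rm TV}\asymp(\log n)^{-2}\qquad(d=2),$$

$$d_{\rm K}\asymp d_{\rm TV}\asymp n^{-1/2},\qquad d_{\rm loc}\asymp n^{-1}\qquad(d\ge3).$$

By (3.22), $\sqrt{\operatorname{Var}V}$ is of order $1/\log n$ for $d=2$ and of order $n^{-1/3}$ for $d=3$. In these dimensions the bounds (1.2) therefore miss the true rate even when $\operatorname{Var}V$ is known exactly. The hypothesis of (4.2) fails for $d=2$, and we do not determine the order of $d_{\rm loc}$ in that case.

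For $\mathbb Z_\ell\times\mathbb Z_w$ with $\ell$ odd, $w$ even and $\ell\ge w\ge4$, the same calculation gives $\gamma\asymp\ell^{-2}$ and $\operatorname{tr}H^{-1}\asymp\ell^2+\ell w\log w$. By (3.9), the central limit theorem holds if and only if $\ell=o(w\log w)$.

4.3. *Nearly bipartite graphs.* Start from the complete bipartite graph with sides of size $n/2$. Inside each side, add a copy of the same vertex-transitive graph of degree $d$, where $1\le d\le n/4$. The resulting graph is vertex-transitive of degree $r=n/2+d$.

One eigenvalue of $H$ equals $2d/r$, and all the others lie in $[2/3,2]$. Hence $\sigma^2\asymp n$ and $R\asymp d^{-2}+n^{-1}$. For large $n$, Theorem 3.4 gives

$$d_{\rm K}\asymp d_{\rm TV}\asymp d^{-2}+n^{-1/2}.$$

So $Z$ is asymptotically standard normal exactly when $d\to\infty$. For $d=1$ the graph is dense, vertex-transitive and of diameter two, and $\sigma^2\sim n/10$. Nevertheless $R\to1/25$, and the central limit theorem fails.
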